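\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\bs}{\backslash}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\Gam}{\Gamma}
\newcommand{\Lam}{\Lambda}
\newcommand{\Del}{\Delta}
\newcommand{\mc}{\mathcal}
\newcommand{\conj}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Nrd}{Nrd}
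\DeclareMathOperator{\Tr}{Tr}

\title{Volumes of closed arithmetic ball quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We find the exact minimal volume of a closed arithmetic complex hyperbolic $n$-manifold whenever $n+1\geq 19$ is prime. In every large dimension we determine the minimal volume of a closed congruence manifold up to a factor exponential in $n$. In both cases the minimizers are defined over $\Q(\sqrt{-7})$ by an algebra ramified only above $2$, as is Mumford's fake projective plane. The exact formula also holds for $\PU(n_+,n_-)$ in higher rank, where no arithmeticity hypothesis is needed.
\end{abstract}


\section{Introduction}\label{intro}

Prasad's formula \cite{Prasad} makes it possible to find the smallest arithmetic orbifolds modelled on a given symmetric space. The smallest manifolds are much harder to locate, because the formula does not say how far one must go to remove the torsion. For cusped complex hyperbolic surfaces, Stover \cite{Stover} proved that every minimal arithmetic manifold covers one of the two minimal arithmetic orbifolds. These are defined over $\Q(\sqrt{-3})$ and go back to Parker \cite{Parker}. This article treats the manifold problem in high dimensions.

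Put $N=n+1$. Let $L_j(s)$ be the Riemann zeta function for even $j$, and the Dirichlet $L$-function of the quadratic character of $\Q(\sqrt{-7})$ for odd $j$. Define
\begin{equation}\label{vN}
v_N=\prod_{j=1}^{N-1}(2^j-1)\ \prod_{j=2}^{N}\frac{|L_j(1-j)|}{2}.
\end{equation}
We say that an arithmetic lattice, or its quotient, has \emph{Mumford type} if it is defined by a central simple algebra over $\Q(\sqrt{-7})$ that ramifies exactly at the two primes above $2$. Mumford's fake projective plane \cite{Mumford} is of this type \cite{Kato}. Volumes are taken for holomorphic sectional curvature $-1$.

\begin{thm}\label{intro prime}
Suppose that $N=n+1\geq 19$ is prime. The minimal volume of a closed arithmetic complex hyperbolic $n$-manifold is
\[
\frac{(4\pi)^n}{n!}\,v_N .
\]
Every closed arithmetic manifold of this volume has Mumford type, and is an $N$-fold cover of a closed arithmetic orbifold of minimal volume.
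\end{thm}

When $N$ has a small prime factor, there are closed orbifolds that are smaller than this by a factor exponential in $N^2$. We show that in a congruence cover, removing their torsion uses up the whole saving.

\begin{thm}\label{intro all}
There is a constant $C$ such that, for all large $n$, the minimal volume of a closed congruence complex hyperbolic $n$-manifold lies between
\[
C^{-N}\,\frac{(4\pi)^n}{n!}\,v_N\quad\text{and}\quad C^{N}\,\frac{(4\pi)^n}{n!}\,v_N ,
\]
and every manifold attaining the minimum has Mumford type. For large even $n$, the smallest closed arithmetic manifolds, congruence or not, have Mumford type.
\end{thm}

For comparison,
\[
\log v_N=\tfrac12N^2\log N+\left(\tfrac14\log 28-\tfrac12\log 2\pi-\tfrac34\right)N^2+O(N).
\]
The minimal surfaces of \cite{Stover} have degree $72$ over the minimal orbifolds, and $72$ is the order of a finite subgroup of the Picard modular group. In dimension $n$, the finite subgroups of the Picard modular group only force a degree $\exp(O(n\log n))$. For congruence covers the truth is much larger.

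\begin{thm}\label{intro picard}
There is a constant $C$ such that, for all large $n$, the volume of any congruence complex hyperbolic $n$-manifold, closed or cusped, is at least $C^{-N}3^{N^2/8}$ times the covolume of the Picard modular group $\PU(n,1;\Z[e^{2\pi i/3}])$.
\end{thm}

The proofs work in any signature. By Margulis's arithmeticity theorem \cite{Margulis}, this gives an unconditional result in higher rank.

\begin{cor}\label{intro higher}
Let $n_+,n_-\geq 2$, with $N=n_++n_-\geq 19$ prime. The minimum of $|\chi(\Gam)|$ over all torsion-free uniform lattices $\Gam<\PU(n_+,n_-)$ is $\binom{N}{n_+}v_N$.
\end{cor}

The closest earlier work is that of Prasad--Yeung \cite{PY1,PY2} on closed arithmetic ball quotients with Euler characteristic $n+1$. Their fake projective $4$-spaces include the case $N=5$ of the lattices used here, and $v_5=1$. Our treatment of maximal lattices follows their method and that of \cite{Stover}. For the other small surfaces, see \cite{CS,Deraux}. Emery--Stover \cite{ES} studied minimal cusped arithmetic orbifolds in all dimensions. Belolipetsky--Emery \cite{BE} compared closed and cusped real hyperbolic manifolds in high dimensions. These papers do not determine the minimal volume of a manifold in infinitely many dimensions. Our additional ingredient is a lower bound for the index of a torsion-free congruence subgroup, obtained from the Aschbacher--Liebeck theorem on subgroups of finite linear groups.

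Normalizations are fixed in $\S$\ref{geometry}, and the lattices are described in $\S$\ref{arithmetic}. In $\S$\ref{covolumes} we bound their covolumes. Torsion is the subject of $\S$\ref{torsion}, and the theorems are proved in $\S$\ref{manifolds}.


\section{Complex hyperbolic geometry}\label{geometry}

Fix $n_+\geq n_-\geq 1$ with $n_++n_-=N\geq 8$. Let $X$ be the space of negative $n_-$-planes for a Hermitian form of signature $(n_+,n_-)$ on $\C^N$. Its compact dual is a Grassmannian, with Euler characteristic $\binom{N}{n_+}$. For a lattice $\Gam<\PU(n_+,n_-)$, set
\[
\nu(\Gam)=|\chi(\Gam)|\Big/\binom{N}{n_+},
\]
where $\chi$ is the orbifold Euler characteristic. This is a fixed multiple of the volume of $\Gam\bs X$. In signature $(n,1)$, the space $X$ is complex hyperbolic $n$-space, and Chern--Gauss--Bonnet reads
\[
\mathrm{Vol}(\Gam\bs X)=\frac{(4\pi)^n}{n!}\,\nu(\Gam).
\]
We call $\Gam\bs X$ a manifold when $\Gam$ is torsion-free. The preimage of $\Gam$ in $\SU(n_+,n_-)$ is denoted $\wt\Gam$. From now on the signature is arbitrary, and all implied constants are absolute.


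\section{Arithmetic lattices}\label{arithmetic}

\subsection{}\label{groups}

Let $k$ be a totally real field of degree $g$, and $\ell$ a totally imaginary quadratic extension of $k$. Let $A$ be a central simple $\ell$-algebra of degree $N$, with an involution $*$ of the second kind. Suppose that $G=\SU(A,*)$ is $\SU(n_+,n_-)$ at one real place and compact at the others. Every arithmetic lattice in $\PU(n_+,n_-)$ is commensurable with the image of $G(k)\cap K$ for such a group $G$ and a compact open subgroup $K$ of its finite adelic points. The lattice is \emph{congruence} if it contains such an image. The group $G$ has strong approximation \cite[Theorem 7.12]{PR}. We write $D_k$ and $D_\ell$ for the absolute values of the discriminants.

Suppose that $k=\Q$. If $p$ splits in $\ell$, then $G(\Q_p)=\SL_{N/\delta_p}(\Del_p)$ for a central division $\Q_p$-algebra $\Del_p$ of degree $\delta_p$. If $p$ does not split, then $A$ is unramified above $p$, and $G(\Q_p)$ is the special unitary group of an $N$-dimensional Hermitian space over $\ell_p$. If every $\delta_p$ is $1$, then $A$ is a matrix algebra and $G$ is isotropic. Hence a uniform lattice has $\delta_p\geq2$ for some split $p$.

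\subsection{}\label{maximal}

Every arithmetic lattice lies in a maximal one, $\Gam$. By \cite[$\S$1]{BP}, $\Gam$ lies in the $k$-points of the adjoint group, and $\wt\Gam$ is the normalizer of
\[
\Lam=\wt\Gam\cap G(k)=G(k)\cap\prod_vP_v,
\]
where $(P_v)$ is a coherent family of parahoric subgroups. Let $S$ be the finite set of places, unramified in $\ell$, at which $P_v$ is not hyperspecial. We use the bound
\begin{equation}\label{index}
[\wt\Gam:\Lam]\leq 200\,D_\ell^2\,N^{3g+2|S|}.
\end{equation}
Indeed, by \cite[Proposition 2.9 and $\S$5]{BP} (see also \cite[$\S$3]{Bel}), the index is at most $2h_\ell N^{3g+|S|}\prod_v|\Xi_v|$. Here $h_\ell$ is the class number, and $\Xi_v$ is the group of automorphisms of the local Dynkin diagram that come from the adjoint group and fix the type of $P_v$. It has order at most $N$, has order at most $2$ at ramified places, and is trivial if $P_v$ is hyperspecial. The ramified places therefore contribute at most $D_\ell$. Finally, $h_\ell\leq100D_\ell$ \cite[$\S$6]{BP}.


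\section{Covolumes of arithmetic lattices}\label{covolumes}

\subsection{}\label{formula}

Put
\[
\kappa_N=\prod_{j=1}^{N-1}\frac{j!}{(2\pi)^{j+1}},\qquad
s=\begin{cases}(N-1)(N+2)/2,&N\text{ odd},\\ (N-2)(N+1)/2,&N\text{ even}.\end{cases}
\]
For a finite place $v$ with residue field $\F_{q_v}$, let $\conj P_v$ be the reductive quotient of $P_v$. Let $\conj{\mc P}_v$ be that of a special parahoric of largest volume in the quasi-split inner form. Set
\[
e(P_v)=\frac{q_v^{(\dim\conj P_v+\dim\conj{\mc P}_v)/2}}{|\conj P_v(\F_{q_v})|}.
\]

\begin{thm}[Prasad \cite{Prasad}, with {\cite[$\S$4.2]{BP}}]\label{prasad}
The Euler characteristic of $\Lam=G(k)\cap\prod P_v$ has absolute value $\binom{N}{n_+}\mu(\Lam)$, where
\[
\mu(\Lam)=D_k^{(N^2-1)/2}\,(D_\ell/D_k^2)^{s/2}\,\kappa_N^{\,g}\prod_ve(P_v).
\]
\end{thm}

By \cite[Proposition 2.10]{Prasad}, $e(P_v)>1$ always. Moreover
\begin{equation}\label{nonspecial}
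e(P_v)\geq q_v^{r_v+1}/(q_v+1)
\end{equation}
if $v\in S$ or $P_v$ is not special, where $r_v$ is the rank of $G$ over the maximal unramified extension of $k_v$. For $v\in S$, this rank is $N-1$.

The number $e(P_v)^{-1}$ is the volume of $P_v$ for a Haar measure on $G(k_v)$ that does not depend on $P_v$. For any compact open $K_v$, we let $e(K_v)$ be the inverse of its volume. Thus $e(K_v)=e(P_v)[P_v:K_v]$ if $K_v\leq P_v$.

Let $f_v=e(P_v)/N^2$ for $v\in S$, and $f_v=e(P_v)$ otherwise. Then $f_v\geq1$ by \eqref{nonspecial}. With \eqref{index}, every maximal lattice satisfies
\begin{equation}\label{master}
\nu(\Gam)\geq\frac{D_k^{(N^2-1)/2}\,(D_\ell/D_k^2)^{s/2}\,\kappa_N^{\,g}}{200\,D_\ell^2\,N^{3g}}\prod_vf_v .
\end{equation}

Now let $k=\Q$ and let $p$ be split. Put $\delta=\delta_p$ and $m=N/\delta$. The reductive quotient of a maximal parahoric $P_p$ has dimension $\delta m^2-1$ and $|\GL_m(\F_{p^\delta})|/(p-1)$ points. Hence
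\begin{equation}\label{split}
e(P_p)\geq\tfrac12\,p^{N^2(1-1/\delta)/2},
\end{equation}
and this holds all the more for smaller parahorics. If $\delta=N$, then $e(P_p)$ is exactly $\prod_{j=1}^{N-1}(p^j-1)$ times the factor $\prod_{j=2}^N(1-p^{-j})^{-1}$ of $\SL_N(\Z_p)$.

\subsection{}\label{examples}

The functional equations turn \eqref{vN} into
\begin{equation}\label{vN2}
v_N=7^{s/2}\kappa_N\prod_{j=1}^{N-1}(2^j-1)\prod_{j=2}^NL_j(j)=\kappa_N\,28^{N^2/4}\exp(O(N)).
\end{equation}

\begin{prop}\label{upper}
There is a torsion-free uniform congruence lattice $\Gam$ of Mumford type with $\nu(\Gam)\leq v_N\exp(O(N))$. If $N$ is prime, there is one with $\nu(\Gam)=v_N$.
\end{prop}

\begin{proof}
Let $\ell=\Q(\sqrt{-7})$, in which $2$ and $11$ split and $3$ is inert. An inner form of the quasi-split group $\SU_N$ for $\ell/\Q$ can be prescribed at all places but one nonsplit prime, provided that it is quasi-split almost everywhere \cite[Theorem 1]{PrR}. So there is a group $G$ with $G(\R)=\SU(n_+,n_-)$ and $\delta_2=N$, quasi-split at all $p\neq2,3$. For odd $N$ it is quasi-split at $3$ too. The algebra $A$ is a division algebra, and $G$ is anisotropic.

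Take $P_2=G(\Q_2)$, take $P_7$ special of largest volume, and take $P_p$ hyperspecial elsewhere if possible. If $G$ is quasi-split at $3$, then the $e(P_p)$ for odd $p$ are the Euler factors of $\prod_{j=2}^NL_j(j)$, and so $\mu(\Lam)=v_N$. Otherwise take $P_3$ with reductive quotient $\mathrm S(\U_{N-1}\times\U_1)$, which changes $\mu(\Lam)$ by a factor $\exp(O(N))$.

Suppose that $N$ is prime, and let $\gamma\in\Lam$ have finite order $a$. The center of $\Lam$ is trivial. If $\gamma\neq1$, then $\ell(\gamma)$ is a field of degree $2N$ over $\Q$. Its subfield $\Q(\gamma)$ has even degree and index at most two, so $\ell\subset\Q(\gamma)$. Then $7\mid a$, and $6$ divides $\varphi(a)=2N$, which is false. So $\Lam$ is torsion-free, and its image has $\nu=v_N$.

For general $N$, the group $P_2$ has a pro-$2$ subgroup of index $2^N-1$. Let $\Lam_1$ consist of the elements of $\Lam$ that lie in this subgroup and fix a given nonzero vector of $\F_{11}^N$. Its index is less than $22^N$. If $\gamma\in\Lam_1$ has finite order, that order is some $2^a$. Since $\ell(\gamma)$ is a field, all eigenvalues of $\gamma$ are primitive $2^a$-th roots of unity. One of them is $1$ modulo a prime above $11$, so $a=0$. The image of $\Lam_1$ is the required lattice.
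\end{proof}

\subsection{}\label{candidates}

For $k=\Q$, put $b_p=p^{2(1-1/\delta_p)}$ if $p$ splits and $b_p=1$ otherwise, and let
\[
B=D_\ell\prod_pb_p .
\]

\begin{prop}\label{lower}
Let $N$ be large and $\Gam$ a maximal arithmetic lattice. If $k\neq\Q$, then $\nu(\Gam)\geq\kappa_N30^{N^2/4}$. If $k=\Q$, then
\begin{equation}\label{B bound}
\nu(\Gam)\geq\kappa_N(B/b_p)^{N^2/4-N}f_p\geq\kappa_NB^{N^2/4-N}
\end{equation}
for every prime $p$. If moreover $\Gam$ is uniform and $B<30$, then exactly one prime $p$ has $\delta_p>1$, and we are in one of the following cases.
\[
\begin{array}{c|c|c|c}
D_\ell&p&\delta_p&B\\ \hline
7&2&d\geq2&28\cdot4^{-1/d}\\
4&5&2&20\\
3&7&2&21\\
8&3&2&24
\end{array}
\]
\end{prop}

\begin{proof}
Since $s/2\geq(N^2-N-2)/4$, the discriminant factors in the numerator of \eqref{master} are at least $D_\ell^{(N^2-N-2)/4}$. For large $N$ this gives $\nu(\Gam)\geq(\kappa_NN^{-3})^g$. As $\log\kappa_N\sim\frac12N^2\log N$, the first claim follows.

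For $k=\Q$ and large $N$ we get $\nu(\Gam)\geq\kappa_ND_\ell^{N^2/4-N}\prod f_p$. By \eqref{split}, also $f_p\geq b_p^{N^2/4-N}$. This proves \eqref{B bound}.

If $\Gam$ is uniform, then $b_p\geq p$ for some split $p$. So $B<30$ forces $D_\ell\in\{3,4,7,8,11\}$. The two smallest split primes in these fields are $(7,13)$, $(5,13)$, $(2,11)$, $(3,11)$ and $(3,5)$. In each case the second prime gives $B>30$, and so does the first when $D_\ell=11$. Finally, $3\cdot7^{4/3}$, $4\cdot5^{4/3}$ and $8\cdot3^{4/3}$ all exceed $30$.
\end{proof}

For prime $N$ we need an explicit and sharper version.

\begin{prop}\label{prime lower}
Let $N\geq19$ be prime, and let $\Gam$ be a maximal uniform arithmetic lattice with $\nu(\Gam)\leq v_N$. Then $\Gam$ has Mumford type, $P_7$ is special, $P_p$ is hyperspecial for $p\neq2,7$, and $\nu(\Gam)\geq v_N/N$.
\end{prop}

\begin{proof}
Since $\prod_{j\geq2}\zeta(j)<2.3$, equation \eqref{vN2} gives
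\[
v_N<2.3\,\kappa_N\,7^{s/2}\,2^{N(N-1)/2}.
\]

Suppose that $g\geq2$. Then $D_\ell\geq10^g$. For $g=2,3$ the least discriminants of totally imaginary fields of degree $2g$ are $117$ and $9747$, and for $g\geq4$ this follows from Minkowski's bound. Also $\kappa_N>\exp(-70)$, because $\log\kappa_{19}=-69.59\ldots$ and $\kappa_N$ increases from there on. As $s/2\geq(N^2-1)/4$, inequality \eqref{master} gives
\[
\nu(\Gam)\geq Y^g/200\geq Y^2/200,\qquad Y=10^{(N^2-9)/4}\kappa_NN^{-3}>1.
\]
This exceeds $v_N$ as soon as
\[
100^{(N^2-9)/4}\exp(-70)>460\,N^6\,7^{(N-1)(N+2)/4}\,2^{N(N-1)/2}.
\]
At $N=19$ the logarithm of the left side exceeds $335$, and that of the right side is less than $327$. The difference increases with $N$. Hence $k=\Q$.

Now $\delta_p=N$ for some split $p$. If $\Gam$ does not have Mumford type, we can choose $p$ with $D_\ell\,p^2\geq60$. By \eqref{master} and \eqref{split},
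\[
\frac{\nu(\Gam)}{v_N}\geq\frac{(D_\ell\,p^2/28)^{N(N-1)/4}(D_\ell/7)^{(N-1)/2}}{920\,D_\ell^2\,N^5}
\geq\frac{2^{N(N-1)/4}(3/7)^{(N-1)/2}}{8280\,N^5}>1 .
\]
So $\Gam$ has Mumford type.

Let $U=\U(A,*)$, and let $\ell^1$ be the group of norm one elements of $\ell$. The multiplier of a similitude of $(A,*)$ is a norm from $\ell$, since its $N$-th power is one and $N$ is odd. So the rational points of the adjoint group are $U(\Q)/\ell^1$. The reduced norm maps this group to $\ell^1/(\ell^1)^N$, with kernel the image of $G(\Q)$. Since $\ell$ has class number one, valuations at one prime above each split $p$ give
\begin{equation}\label{ell1}
\ell^1/\{\pm1\}\cong\bigoplus_{p\text{ split}}\Z .
\end{equation}
If an element normalizes a hyperspecial parahoric at a split prime, then its reduced norm has valuation divisible by $N$ there. Hence $[\Gam:\Lam]\leq N^{1+t}$, where $t$ is the number of odd primes at which $P_p$ is not as claimed.

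Each of these $t$ primes multiplies $\mu(\Lam)$ by more than $N^2$. This follows from \eqref{nonspecial}, since the factor it replaces is less than $2$. So $t\geq1$ would give $\nu(\Gam)>v_NN^{t-1}\geq v_N$. Thus $t=0$, $\mu(\Lam)=v_N$, and $\nu(\Gam)\geq v_N/N$.
\end{proof}


\section{Torsion}\label{torsion}

\subsection{}\label{order N}

\begin{prop}\label{has torsion}
A lattice $\Gam$ as in Proposition \ref{prime lower} contains an element of order $N$.
\end{prop}

\begin{proof}
Let $\alpha=(1+\sqrt{-7})/2$ and $L=\ell(\theta)$, where $\theta^N=\alpha/\conj\alpha$. This extension has degree $N$ and is totally ramified at both primes above $2$. So it splits $A$ and embeds in $A$. Complex conjugation on $\ell$ extends to an involution $\tau$ of $L$ with $\tau(\theta)=\theta^{-1}$. Every conjugate of $\theta$ has absolute value one, so the fixed field $L_0$ of $\tau$ is totally real. By \cite[Theorem 4.14]{KMRT}, $\tau$ extends to an involution $\dagger$ of the second kind on $A$. For $c\in L_0^\times$, the map $x\mapsto c^{-1}x^\dagger c$ is another such involution, which we call $\dagger_c$. The element $\theta$ is unitary for all of these.

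Let $v$ be a place of $\Q$ that does not split in $\ell$. Identify $A_v$ with $\mathrm{End}_{\ell_v}(L_v)$. Then $\dagger$ is adjoint to a form
\[
h_{c_v}(x,y)=N^{-1}\Tr_{L_v/\ell_v}(c_v\,x\,\tau(y)),\qquad c_v\in L_{0,v}^\times,
\]
and $\dagger_c$ is adjoint to $h_{cc_v}$. For $v=\infty$, call $z\in L_{0,v}^\times$ \emph{good} if $\pm h_z$ has signature $(n_+,n_-)$. For finite $v$, call $z$ good if $\theta$ normalizes a parahoric of $\SU(h_z)$ of the same type as $P_v$. This depends only on $z$ modulo $\Q_v^\times$ and norms from $L_v$.

Good elements exist. This is clear at infinity. At a finite place, $1,\theta,\dots,\theta^{N-1}$ is an orthonormal basis for $h_1$, and it spans a $\theta$-stable lattice $R$. This deals with the inert primes and with one of the two special types at $7$. The other type at $7$ is the stabilizer of a lattice $R'$ with $R'^\vee/R'\cong\F_7^{N-1}$. Since $\alpha/\conj\alpha\equiv1$ modulo $\sqrt{-7}$, it equals $u^N$ for some norm one $u\in\ell_7$. Put
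\[
\xi=\theta/u,\qquad\epsilon=N^{-1}\sum_{i=0}^{N-1}\xi^i,\qquad z=\epsilon+\sqrt{-7}\,(\xi-\xi^{-1}).
\]
Then $\tau(z)=z$, and $\xi-\xi^{-1}$ is a unit of $(1-\epsilon)R$. The dual of $R$ for $h_z$ is therefore $\epsilon R\oplus\sqrt{-7}^{\,-1}(1-\epsilon)R$, as required.

Almost every $c_v$ is good, because a rational point is integral almost everywhere. The quadratic idele class character of $L/L_0$ restricts on $\A_\Q^\times$ to the $N$-th power of that of $\ell/\Q$, which is nontrivial. Hence
\[
\A_{L_0}^\times=L_0^\times\,\A_\Q^\times\,N_{L/L_0}(\A_L^\times),
\]
and some $c\in L_0^\times$ makes every $cc_v$ good. Since $N$ is odd, $(A,\dagger_c)$ and $(A,*)$ are isomorphic at all finite places. They are isomorphic at infinity too, so they are isomorphic by the Hasse principle \cite[Ch.\ 10]{Scharlau}.

We may thus regard $\theta$ as an element of $U(\Q)$. It is an integral unit at the odd split primes, and $G(\Q_2)$ is the only parahoric at $2$. So $\theta$ normalizes a coherent family $(P_p')$ with $P'_p$ conjugate to $P_p$ under $U(\Q_p)$ for split $p$, and under $G(\Q_p)$ for nonsplit $p$. The map $\Nrd:U(\Q)\to\ell^1$ is onto by the Hasse principle for $G$ \cite[Theorem 6.6]{PR}. By \eqref{ell1}, after conjugating by $U(\Q)$ we may assume that $P_p'$ is $G(\Q_p)$-conjugate to $P_p$ for all $p$. By strong approximation, we may then assume that $P'_p=P_p$. Now $\theta$ normalizes $\Lam$, and its image in $\Gam$ has order $N$.
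\end{proof}

\subsection{}\label{finite groups}

We turn to torsion in congruence subgroups. The input from finite group theory is the following.

\begin{thm}[Aschbacher \cite{Asch}, Liebeck \cite{Liebeck}]\label{AL}
There is a constant $b_0\geq4$ such that every irreducible subgroup of $\GL_m(\F_q)$ that does not contain $\SL_m(\F_q)$ has order at most $q^{m(m+b_0)/2}$.
\end{thm}

In the form proved in \cite[Theorem 4.1]{Liebeck}, a maximal subgroup that does not contain the socle $\PSL_m(\F_q)$ is in one of Aschbacher's geometric classes, is alternating or symmetric of degree at most $m+2$, or has order less than $q^{3m}$. The irreducible geometric subgroups have order at most $q^{m^2/2+O(m)}$, which gives the statement above.

\begin{lem}\label{block}
Let $b\geq b_0$ and $H\leq\GL_m(\F_q)$, with $|H|>q^{m(m+b)/2}$. Let $W_1,\dots,W_t$ be the composition factors of the $H$-module $\F_q^m$, and $\conj H$ the image of $H$ in $\prod\GL(W_i)$. Then, for some $i$ with $\dim W_i\geq b$, the group $\conj H$ contains $\SL(W_i)$, acting trivially on the other factors.
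\end{lem}

\begin{proof}
Suppose not. Let $m_i=\dim W_i$, and let $H_i$ be the image of $H$ in $\GL(W_i)$. Call $i$ \emph{large} if $m_i\geq b$ and $H_i\supseteq\SL(W_i)$. For the other $i$ we have $|H_i|\leq q^{m_i(m_i+b)/2}$, trivially if $m_i<b$ and by Theorem \ref{AL} otherwise.

Let $Z$ be the kernel of the action of $\conj H$ on the factors that are not large. Let $Z_0$ be the intersection of its image in $\prod_{i\text{ large}}\PGL(W_i)$ with $\prod\PSL(W_i)$. By normality, $Z_0$ projects either trivially or surjectively to each simple group $\PSL(W_i)$. By Scott's lemma \cite[p.~328]{Scott}, $Z_0$ is a product of full diagonal subgroups on disjoint sets of factors.

If one of these sets were a single factor $i$, then the commutator subgroup of the preimage in $Z$ of that factor would be $\SL(W_i)$, contrary to our assumption. So each set has at least two elements, and $|Z_0|\leq\prod_{i\text{ large}}q^{m_i^2/2}$. Passing from $Z_0$ to $Z$ costs at most $q^2$ for each large $i$. Therefore $|\conj H|\leq\prod_iq^{m_i(m_i+b)/2}$. The kernel of $H\to\conj H$ has order at most $q^{(m^2-\sum m_i^2)/2}$. So $|H|\leq q^{m(m+b)/2}$, a contradiction.
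\end{proof}

For a prime $r\geq5$ and an even integer $a\geq2$, let $\sigma_a$ denote a permutation matrix with $a$ cycles of length $r$ and all other points fixed.

\begin{lem}\label{lift}
Let $\Del$ be a $p$-adic division algebra, with maximal order $\mc O$ and residue field $\F_q$. If $p=r$, assume that $\Del=\Q_r$. Put $b=b_0+ar$. Then every open subgroup $\mc H\leq\SL_m(\mc O)$ of index less than $q^{m^2/2-bm}$ contains a $\GL_m(\Del)$-conjugate of $\sigma_a$.
\end{lem}

\begin{proof}
Since $|\SL_m(\F_q)|\geq q^{m^2-2}$, the reduction $H$ of $\mc H$ satisfies the hypothesis of Lemma \ref{block}. Let $W=W_i$ be the factor given by that lemma. The kernel of $\mc H\to\conj H$ is a pro-$p$ group.

Suppose that $p\neq r$. Then $\sigma_a\in\SL(W)$ lifts to an element of order $r$ in $\mc H$. This makes $\mc O^m$ a projective $\mc O[\Z/r\Z]$-module. Such a module is determined by its reduction, which is semisimple and so is determined by the actions on the $W_j$. Hence the lift is conjugate to $\sigma_a$.

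Suppose that $p=r$. Write $W=W^-\oplus W^+$ with $\dim W^-=ar$. The involution acting by $\pm1$ on $W^\pm$ lies in $\SL(W)$. Lift it to an involution $z\in\mc H$, with eigenlattices $\Z_r^m=E^-\oplus E^+$. Since $r$ is odd, the centralizer of $z$ in $\mc H$ maps onto the centralizer of its image in $\conj H$. Let $\mc C$ be the preimage of $\SL(W^-)$ in the former centralizer.

The group $\mc C$ acts on $E^+$ through a pro-$r$ group, and on $E^-/rE^-\cong W^-$ through $\SL(W^-)$. So the closed subgroup generated by its elements of finite order prime to $r$ fixes $E^+$ and still maps onto $\SL(W^-)$. For $r\geq5$, no proper closed subgroup of $\SL_{ar}(\Z_r)$ maps onto $\SL_{ar}(\F_r)$ \cite[IV, $\S$3.4, Lemma 3 and Exercise 1]{Serre}. Hence $\mc H$ contains $\SL(E^-)$, which contains a conjugate of $\sigma_a$.
\end{proof}

\subsection{}\label{congruence}

Let $k=\Q$ and $A=\mathrm M_m(\mc D)$, where $\mc D$ is a division algebra of degree $d$, so that $N=md$. For a nonsplit prime $p$, let $Q_p\in\{p,p^2\}$ be the size of the residue field of $\ell_p$.

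\begin{prop}\label{cost}
There is a constant $c$ with the following property. Suppose that $r\in\{11,13\}$ splits in $\ell$, that $\delta_r=1$, and that $m\geq8r$. Let $K\leq G(\A_f)$ be compact and open, and put $K_p=K\cap G(\Q_p)$. If $G(\Q)\cap K$ has no noncentral element of order $r$, then there is a prime $p$ with
\[
e(K_p)\geq\begin{cases}
p^{\,N^2/2-cNd/\delta_p},&p\text{ split},\\[2pt]
Q_p^{\,N^2/8-cNd},&p\text{ nonsplit}.
\end{cases}
\]
\end{prop}

\begin{proof}
Fix a positive involution of the second kind on $\mc D$. Then $G$ is the special unitary group of a Hermitian space $V$ of rank $m$ over $\mc D$, with signature $(n_+,n_-)$. Since $n_+\geq N/2\geq4rd$ and $m>4r$, the space $V$ represents $\langle1\rangle^{4r}$ at every place. It therefore does so globally \cite[Ch.\ 10, $\S$6]{Scharlau}. Let $t\in G(\Q)$ permute these $4r$ orthonormal vectors in four $r$-cycles and fix their orthogonal complement.

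Suppose that $t$ is $G(\Q_p)$-conjugate into $K_p$ for every $p$. We have $t\in K_p$ for almost all $p$, and $\prod K_p\leq K$. So $x^{-1}tx\in K$ for some $x\in G(\A_f)$. By strong approximation, $x\in\gamma K$ with $\gamma\in G(\Q)$. Then $\gamma^{-1}t\gamma\in G(\Q)\cap K$, which is impossible.

So there is a prime $p$ for which no $G(\Q_p)$-conjugate of $t$ lies in $K_p$. The same holds for conjugates under the full unitary group, because $t$ has a nonzero fixed space on whose unitary group the reduced norm is onto.

\emph{The split case.} Put $\delta=\delta_p$. In $\SL_{N/\delta}(\Del_p)$, the element $t$ is conjugate to $\sigma_a$ with $a=4d/\delta$. The residue field of $\Del_p$ has $p^\delta$ elements. By Lemma \ref{lift}, $K_p$ has index at least $p^{N^2/(2\delta)-bN}$ in a maximal parahoric, where $b=b_0+4rd/\delta$. Multiplying by \eqref{split} gives the claim.

\emph{The nonsplit case.} Here $G(\Q_p)$ is the special unitary group of a Hermitian space of dimension $N$ and Witt index $w\geq N/2-1$. Write $Q=Q_p=p^f$. Choose a parahoric $P\geq K_p$, the stabilizer of a point $y$ of the building, and an apartment containing $y$. The apartment determines a dual pair of maximal isotropic subspaces, and so a subgroup $M=\SL_w(\ell_p)$.

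Under Morita equivalence, $\langle1\rangle^4$ becomes a Hermitian space of dimension $4d$ whose determinant is a square. Such a space is hyperbolic. Hence $t$ is conjugate to $\sigma_{2d}\in M$. Let $P_M$ be a maximal parahoric of $M$ containing the parahoric $P\cap M$. Conjugation by $\GL_w(\ell_p)$ is induced by the unitary group, so Lemma \ref{lift} gives
\begin{equation}\label{in M}
[P_M:K_p\cap M]\geq Q^{w^2/2-bw},\qquad b=b_0+2rd.
\end{equation}

It remains to compare $P$ with $P_M$; see \cite{Tits} for the structure theory. The relative roots of $G$ are the $2w(w-1)$ roots $\pm\epsilon_i\pm\epsilon_j$, whose root groups are copies of $\ell_p$, together with some multiples of the $\pm\epsilon_i$. Each root of the first kind contributes $f$ or $0$ to $\dim\conj P$. The other roots and the centralizer of the split torus contribute at most $8N$ in total. The roots of $M$ are the $\epsilon_i-\epsilon_j$. Let $2u$ be the number of these that contribute $0$.

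Since $\dim\conj{\mc P}_p\geq fN(N-1)/2\geq2fw(w-1)$, we obtain $\dim\conj{\mc P}_p-\dim\conj P\geq2fu-8N$. Also $|\conj P(\F_p)|\leq2^Np^{\dim\conj P}$. Therefore
\[
e(P)\geq Q^{u-5N}.
\]
On the other hand, $P_M/(P\cap M)$ is a flag variety of dimension $u$ over $\F_Q$, so it has at most $2^wQ^u$ points. Thus
\[
e(K_p)=e(P)[P:K_p]\geq Q^{-6N}[P_M:P\cap M]\,[P\cap M:K_p\cap M].
\]
With \eqref{in M}, this gives $e(K_p)\geq Q^{N^2/8-(b+7)N}$.
\end{proof}


\section{Minimal volume manifolds}\label{manifolds}

\subsection{}

\begin{proof}[Proof of Theorem \ref{intro prime} and Corollary \ref{intro higher}]
By Proposition \ref{upper}, the value $\nu=v_N$ is attained. Let $\Gam'$ be a torsion-free uniform arithmetic lattice with $\nu(\Gam')\leq v_N$, and let $\Gam$ be a maximal lattice containing it. By Proposition \ref{prime lower}, $\Gam$ has Mumford type and $\nu(\Gam)\geq v_N/N$. By Proposition \ref{has torsion}, $\Gam$ has a subgroup of order $N$. This subgroup acts freely on $\Gam/\Gam'$, so $N$ divides $[\Gam:\Gam']$. It follows that
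\[
\nu(\Gam')=v_N,\qquad[\Gam:\Gam']=N,\qquad\nu(\Gam)=v_N/N.
\]
By Proposition \ref{prime lower} again, no uniform arithmetic lattice has smaller covolume than $\Gam$. Signature $(n,1)$ gives the theorem. In higher rank every lattice is arithmetic, which gives the corollary.
\end{proof}

\subsection{}

Let $N$ be large. Let $\Gam'$ be a torsion-free congruence lattice, contained in a maximal lattice $\Gam$ defined over $k=\Q$. The group $\Lam\cap\wt{\Gam'}$ equals $G(\Q)\cap K$, where $K$ is its closure in $\prod P_p$, and its torsion is central. By strong approximation, for every $p$ we have
\[
[\Gam:\Gam']\geq[\Lam:\Lam\cap\wt{\Gam'}]=\Big[\prod_{p'}P_{p'}:K\Big]\geq[P_p:K_p].
\]
Since $f_p[P_p:K_p]\geq e(K_p)/N^2$, inequality \eqref{B bound} gives
\begin{equation}\label{final}
\nu(\Gam')\geq\kappa_N\,(B/b_p)^{N^2/4-N}\,e(K_p)/N^2 .
\end{equation}
Proposition \ref{cost} will be applied with $r=13$ when $D_\ell\in\{3,4\}$, and with $r=11$ when $D_\ell\in\{7,8\}$. In each case below, $r$ splits in $\ell$ and $\delta_r=1$.

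\begin{proof}[Proof of Theorem \ref{intro all}]
The upper bound is Proposition \ref{upper}. Let $\Gam'$ be a torsion-free uniform arithmetic lattice with $\nu(\Gam')\leq v_N\exp(O(N))$. By \eqref{vN2} and Proposition \ref{lower}, it belongs to one of the four rows of the table. If $N$ is odd, only the first row can occur. This proves the last statement of the theorem. From now on, suppose that $\Gam'$ is congruence.

\emph{The last three rows.} Here $d=2$ and $B\geq20$. Let $p$ be the prime given by Proposition \ref{cost}. If $p$ splits, then $b_p\leq p$, and $e(K_p)\geq(p^2)^{N^2/4-O(N)}$. If it does not, then $b_p=1$, and $e(K_p)\geq(\sqrt2\,)^{N^2/4-O(N)}$. In both cases \eqref{final} gives
\[
\nu(\Gam')\geq\kappa_N\,(20\sqrt2\,)^{N^2/4}\exp(-O(N)).
\]
Since $20\sqrt2>28$, these rows are impossible for large $N$. So $\Gam'$ has Mumford type.

\emph{The first row.} Here $\delta_2=d$, $B/b_2=7$, and $B\geq14$. Fix $m_0\geq88$ such that $7^{1/8-c/m_0}\geq4^{1/8}$. If $m\leq m_0$, then
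\[
B^{N^2/4}=28^{N^2/4}\,2^{-Nm/2},
\]
and \eqref{B bound} already gives $\nu(\Gam')\geq v_N\exp(-O(N))$.

Suppose that $m>m_0$, and let $p$ be given by Proposition \ref{cost}. If $p=2$, then $e(K_2)\geq4^{N^2/4}2^{-cN}$. If $p$ is odd, then it is either split and at least $11$, or nonsplit with $Q_p\geq7$. Then $b_p=1$ and
\[
e(K_p)\geq7^{N^2(1/8-c/m)}\geq2^{N^2/4}.
\]
In both cases \eqref{final} gives $\nu(\Gam')\geq\kappa_N28^{N^2/4}\exp(-O(N))$. By \eqref{vN2}, this is the required lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro picard}]
The standard Eisenstein lattice is self-dual. Its stabilizer is hyperspecial away from $3$, and at $3$ it contains a parahoric with reductive quotient $\SO_N$. By Theorem \ref{prasad}, the Picard modular group has $\nu\leq\kappa_N3^{N^2/4}\exp(O(N))$. So it suffices to prove that
\[
\nu(\Gam')\geq\kappa_N(3\sqrt3\,)^{N^2/4}\exp(-O(N))
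\]
for every torsion-free congruence lattice $\Gam'$. This follows from Proposition \ref{lower} unless $k=\Q$ and $B<6$. In that case $A$ is a matrix algebra and $B=D_\ell\in\{3,4\}$.

Apply Proposition \ref{cost} with $d=1$. For $D_\ell=3$ every nonsplit prime has $Q_p\geq3$, and for $D_\ell=4$ every nonsplit prime has $Q_p\geq2$. Split primes give larger bounds. The claim now follows from \eqref{final}, since $4\sqrt2>3\sqrt3$.
\end{proof}

\begin{rem}
Three questions remain open. First, in rank one our results concern arithmetic lattices only. Nonarithmetic lattices in $\PU(n,1)$, $n\geq2$, are known only for $n=2,3$ (see \cite{Yu}), but we do not exclude small ones in higher dimensions. Second, the lower bounds in Theorems \ref{intro all} and \ref{intro picard} use the congruence hypothesis, and we cannot remove it.

Third, we do not decide whether the smallest congruence manifold of large dimension is closed. Following Minkowski, one can remove the torsion of the Eisenstein Picard modular group by intersecting it with pro-$2$ and pro-$3$ Sylow subgroups. This gives cusped manifolds with $\nu=\kappa_N36^{N^2/4}\exp(O(N))$, far larger than the closed ones of Theorem \ref{intro all}. But our lower bound in the cusped case has $3\sqrt3$ in place of $36$. To get past $28$, one would need to bound the volume of torsion-free pro-$p$ subgroups of $p$-adic unitary groups for $p=2,3$.
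\end{rem}


\begin{thebibliography}{99}

\bibitem{Asch} M.~Aschbacher, \emph{On the maximal subgroups of the finite classical groups}, Invent. Math. 76 (1984), 469--514.

\bibitem{Bel} M.~Belolipetsky, \emph{Counting maximal arithmetic subgroups}, Duke Math. J. 140 (2007), 1--33.

\bibitem{BE} M.~Belolipetsky and V.~Emery, \emph{Hyperbolic manifolds of small volume}, Doc. Math. 19 (2014), 801--814.

\bibitem{BP} A.~Borel and G.~Prasad, \emph{Finiteness theorems for discrete subgroups of bounded covolume in semi-simple groups}, Publ. Math. IH\'ES 69 (1989), 119--171.

\bibitem{CS} D.~Cartwright and T.~Steger, \emph{Enumeration of the 50 fake projective planes}, C. R. Math. Acad. Sci. Paris 348 (2010), 11--13.

\bibitem{Deraux} M.~Deraux, \emph{On subgroups of finite index in complex hyperbolic lattice triangle groups}, arXiv:2207.07373.

\bibitem{ES} V.~Emery and M.~Stover, \emph{Covolumes of nonuniform lattices in $\PU(n,1)$}, Amer. J. Math. 136 (2014), 143--164.

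\bibitem{Kato} F.~Kato, \emph{On the Shimura variety having Mumford's fake projective plane as a connected component}, Math. Z. 259 (2008), 631--641.

\bibitem{KMRT} M.-A.~Knus, A.~Merkurjev, M.~Rost and J.-P.~Tignol, \emph{The book of involutions}, Amer. Math. Soc., 1998.

\bibitem{Liebeck} M.~W.~Liebeck, \emph{On the orders of maximal subgroups of the finite classical groups}, Proc. London Math. Soc. (3) 50 (1985), 426--446.

\bibitem{Margulis} G.~A.~Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer, 1991.

\bibitem{Mumford} D.~Mumford, \emph{An algebraic surface with $K$ ample, $(K^2)=9$, $p_g=q=0$}, Amer. J. Math. 101 (1979), 233--244.

\bibitem{Parker} J.~R.~Parker, \emph{On the volumes of cusped, complex hyperbolic manifolds and orbifolds}, Duke Math. J. 94 (1998), 433--464.

\bibitem{PR} V.~Platonov and A.~Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

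\bibitem{Prasad} G.~Prasad, \emph{Volumes of $S$-arithmetic quotients of semi-simple groups}, Publ. Math. IH\'ES 69 (1989), 91--117.

\bibitem{PrR} G.~Prasad and A.~Rapinchuk, \emph{On the existence of isotropic forms of semi-simple algebraic groups over number fields with prescribed local behavior}, Adv. Math. 207 (2006), 646--660.

\bibitem{PY1} G.~Prasad and S.-K.~Yeung, \emph{Fake projective planes}, Invent. Math. 168 (2007), 321--370.

\bibitem{PY2} G.~Prasad and S.-K.~Yeung, \emph{Arithmetic fake projective spaces and arithmetic fake Grassmannians}, Amer. J. Math. 131 (2009), 379--407.

\bibitem{Scharlau} W.~Scharlau, \emph{Quadratic and Hermitian forms}, Springer, 1985.

\bibitem{Scott} L.~L.~Scott, \emph{Representations in characteristic $p$}, Proc. Sympos. Pure Math. 37 (1980), 319--331.

\bibitem{Serre} J.-P.~Serre, \emph{Abelian $\ell$-adic representations and elliptic curves}, Benjamin, 1968.

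\bibitem{Stover} M.~Stover, \emph{Volumes of Picard modular surfaces}, Proc. Amer. Math. Soc. 139 (2011), 3045--3056.

\bibitem{Tits} J.~Tits, \emph{Reductive groups over local fields}, Proc. Sympos. Pure Math. 33, Part 1 (1979), 29--69.

\bibitem{Yu} C.~Yu, \emph{A nonarithmetic lattice from a mirror in the Couwenberg--Heckman--Looijenga construction}, arXiv:2611.00270.

\end{thebibliography}

\end{document}
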